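\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbf{E}}
\renewcommand\P{\mathbf{P}}
\newcommand\CK{\mathcal{K}}
\newcommand\Err{\mathrm{Err}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A missing point in the planar perturbed lattice]{A phase transition for detecting a missing point in the planar perturbed lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pi$ be obtained by moving each point of $\Z^2$ by an independent Gaussian vector with covariance $\sigma^2I$. Holroyd and Soo showed that the removal of one point from $\Pi$ can be detected, for every $\sigma$. In dimension three and higher, Peres and Sly found a phase transition in $\sigma$. These results do not say how much of the planar process one has to see.

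We prove that the plane also has a phase transition. If $\Pi$ is observed in a disc of radius $R$, the optimal probability of error is exponentially small in $R$ for small $\sigma$, but only polynomially small for large $\sigma$. The Hellinger affinity of the two hypotheses decays with exponent $(1+o(1))/(16\pi\sigma^2)$ as $\sigma\to\infty$. We also find the limit of the optimal error when $\log R$ has order $\sigma^2$.

The proof has two ingredients. One is a Fourier duality, which reduces the lower bound to the construction of a gauge covariant function of random angles. The other is a multiscale correction of the rare places where these angles wind.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y_x$, $x\in\Z^2$, be independent $N(0,\sigma^2I)$ vectors, and set
$$\Pi:=\{x+Y_x:x\in\Z^2\},\qquad \Pi_0:=\{x+Y_x:x\in\Z^2\setminus\{0\}\}.$$
Write $B_R$ for the open disc of radius $R\ge1$ about the origin. We consider the following testing problem.

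\medskip
\centerline{\it Given the points in $B_R$, decide whether they come from $\Pi$ or from $\Pi_0$.}
\medskip

\noindent Let $P$ and $P_0$ be the laws of $\Pi\cap B_R$ and $\Pi_0\cap B_R$. The least possible sum of the two error probabilities, and the Hellinger affinity, are
$$\Err_\sigma(R):=\int\min(dP,dP_0),\qquad H_\sigma(R):=\int\sqrt{dP\,dP_0}.$$
They are related by
\begin{equation}\label{lecam}
\tfrac12H_\sigma(R)^2\le\Err_\sigma(R)\le H_\sigma(R).
\end{equation}

The problem comes from the theory of rigidity. A point process is \emph{number rigid} if the points outside a ball determine the number of points inside it \cite{GP}, and the perturbed lattice is a basic test case for this property. For observations of the whole space, Holroyd and Soo \cite{HS} treated dimensions $d\le2$, and Peres and Sly \cite{PS} treated $d\ge3$.

\begin{theorem}[\cite{HS,PS}]\label{known}
Define $\Pi$ and $\Pi_0$ from $\Z^d$ in the same way. If $d\le2$, their laws are mutually singular for every $\sigma$. If $d\ge3$, there is $\sigma_c(d)\in(0,\infty)$ such that the laws are mutually singular for $\sigma<\sigma_c(d)$ and mutually absolutely continuous for $\sigma>\sigma_c(d)$.
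\end{theorem}

In the plane, this says that $\Err_\sigma(R)\to0$ as $R\to\infty$. It leaves open how fast the convergence is, and whether any trace of the phase transition remains. The planar proofs use linear statistics $\sum_{y\in\Pi}h(y)$, which succeed once $\log R\gg\sigma^2$; see \cite{GP,LR} for the general theory of this method. It gives no lower bound on the error, and nonlinear tests can do much better. For example, when $d\ge3$ and $\sigma$ is small, linear statistics fail although the laws are singular. To prove absolute continuity, Peres and Sly shift the points along a random path with exponential intersection tails. Such paths do not exist in the plane \cite{BPP}, and a shift along a fixed ray gives only an exponentially small lower bound.

Related planar models suggest a transition of Kosterlitz--Thouless type, from exponential to power law decay. Such a transition has been predicted for random permutations of a lattice \cite{Betz} and for the inference of a conserved charge \cite{BAG}. Garban and Sep\'ulveda \cite{GS} proved a related transition for the reconstruction of a Gaussian free field from its fractional part. For the perturbed lattice we have not found the question in print in this quantitative form, and we know of no earlier polynomial lower bound. Our main result gives one, with the asymptotically correct exponent.

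\begin{theorem}\label{main}
For every $\epsilon>0$ there is $\sigma_0$ such that for all $\sigma\ge\sigma_0$ and all $R\ge1$,
$$(1-\epsilon)\,R^{-\frac{1+\epsilon}{16\pi\sigma^2}}\le H_\sigma(R)\le(1+\epsilon)\,R^{-\frac1{16\pi\sigma^2}}.$$
\end{theorem}

The upper bound is a routine computation, and the content of the theorem is the lower bound. Since it is uniform in $R$, we can use it in two ways. First, fix $\sigma$ and define
$$\eta(\sigma):=\limsup_{R\to\infty}\frac{-\log H_\sigma(R)}{\log R}.$$

\begin{theorem}\label{transition}
There is $\sigma_*\in(0,\infty)$ such that $\eta(\sigma)=\infty$ for $\sigma<\sigma_*$ and $\eta(\sigma)<\infty$ for $\sigma>\sigma_*$. For all sufficiently small $\sigma$ we have $H_\sigma(R)\le4e^{-R}$. As $\sigma\to\infty$, we have $16\pi\sigma^2\eta(\sigma)\to1$.
\end{theorem}

Second, let $R$ grow with $\sigma$. We then find the optimal error exactly in the limit. Here $\Phi$ is the standard normal distribution function.

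\begin{theorem}\label{window}
Suppose that $\sigma\to\infty$ and $\frac{\log R}{2\pi\sigma^2}\to t\in[0,\infty]$. Then $\Err_\sigma(R)\to2\Phi(-\sqrt t/2)$.
\end{theorem}

Finally, Theorem \ref{main} limits the speed at which number rigidity sets in.

\begin{corollary}\label{rigid}
Let $\epsilon>0$ and let $\sigma$ be large enough. There is $c(\sigma)>0$ such that, for all $R\ge1$, every estimator of $|\Pi\cap B_1|$ based on $\Pi\cap(B_R\setminus B_1)$ is wrong with probability at least $c(\sigma)R^{-(1+\epsilon)/(8\pi\sigma^2)}$.
\end{corollary}

Section \ref{ideas} proves the upper bound in Theorem \ref{main} and introduces the tools for the lower bound, which is proved in Section \ref{details}. Section \ref{secwindow} deduces Theorem \ref{window}. Section \ref{secsmall} contains the proofs of Theorem \ref{transition} and Corollary \ref{rigid}.

\section{Main ideas and lemmas}\label{ideas}

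For $x\in\R^2$, we write $\|x\|$ for the Euclidean norm and $|x|$ for the maximum norm.

\subsection{The standard argument with linear statistics}\label{linear}

Assume $\sigma\ge1$. In this subsection $C$ denotes absolute constants. Put
$$s:=\frac1{4\pi\sigma^2},\qquad h(y):=s\log^+\frac R{\|y\|+\sigma},\qquad S(\Pi):=\sum_{y\in\Pi}h(y).$$
The function $h$ vanishes outside $B_R$. Let $Y,Y'$ be independent copies of $Y_0$. By the Cauchy--Schwarz inequality and independence,
\begin{equation}\label{CS}
H_\sigma(R)^2\le\E e^{-S(\Pi)}\,\E e^{S(\Pi_0)}=\E e^{-h(Y)}\prod_{x\ne0}\E\cosh\big(h(x+Y)-h(x+Y')\big).
\end{equation}

Let $d_x:=\|x\|+\sigma$ and $W_x:=\log\big((\|x+Y\|+\sigma)/d_x\big)$. We always have $|W_x|\le\log(1+\|Y\|/\sigma)$. Moreover,
\begin{equation}\label{taylor}
\Big\|W_x-\frac{Y\cdot x}{\|x\|d_x}\Big\|_{L^8}\le\frac{C\sigma^2}{d_x^2}.
\end{equation}
This is trivial when $\|x\|\le\sigma$. Otherwise, use Taylor's formula on the event $\|Y\|\le\|x\|/2$ and the Gaussian tail on its complement.

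Recall that $\log^+$ is a contraction of $\log$, and that $\cosh u-1\le u^2/2+u^4\cosh u$. Also, if $d_x>2R$, then $h(x+Y)\ne0$ forces $\|Y\|\ge d_x/2$. These facts and \eqref{taylor} give
\begin{equation}\label{cosh}
\E\cosh\big(h(x+Y)-h(x+Y')\big)-1\le\frac{s^2\sigma^2}{d_x^2}\mathbf 1_{d_x\le2R}+\frac{Cs^2\sigma^3}{d_x^3}.
\end{equation}
The sum over $x$ is at most $s^2\sigma^2(2\pi\log R+C)$, and $2\pi s^2\sigma^2=s/2$. By Jensen's inequality, $\E e^{-h(Y)}\le R^{-s}(3\sigma)^s$. Hence, uniformly in $R$ as $\sigma\to\infty$,
\begin{equation}\label{upper}
\E e^{-S(\Pi)}\,\E e^{S(\Pi_0)}\le(1+o(1))R^{-s/2}.
\end{equation}
With \eqref{CS}, this is the upper bound in Theorem \ref{main}.

\subsection{New ingredients}

For the lower bound we cut the plane into cells indexed by $\Z^2$. We reveal so much that each hidden point only has to choose between two cells. The numbers of points in the cells are then the divergence of a field of independent integer variables. Our first lemma concerns such divergences.

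A \emph{bond} $f$ has two ends $f^-,f^+\in\Z^2$. Let $\T:=\R/2\pi\Z$. Given angles $\omega_f\in\T$ and a function $\theta:\Z^2\to\T$, define the gauge transform of $\omega$ by
$$\omega^\theta_f:=\omega_f+\theta_{f^+}-\theta_{f^-}.$$

\begin{lemma}\label{duality}
Let $E$ be a finite set of bonds, and let $N_f$, $f\in E$, be independent bounded integer random variables. Let $\Lambda\subset\Z^2$ be finite, let $z\in\Lambda$, and set
$$q_u:=\sum_{f^+=u}N_f-\sum_{f^-=u}N_f,\qquad u\in\Lambda.$$
Let $\omega_f\in\T$ be independent, with densities $\frac1{2\pi}\big|\sum_k\sqrt{\P(N_f=k)}\,e^{ik\omega}\big|^2$. Suppose that $F:\T^E\to\R$ is measurable and
\begin{equation}\label{covariant}
F(\omega^\theta)\equiv F(\omega)-\theta_z\pmod{2\pi}\quad\text{whenever $\theta$ vanishes outside $\Lambda$.}
\end{equation}
Then the Hellinger affinity of the laws of $q$ and $q+\mathbf 1_z$ is at least $|\E e^{iF(\omega)}|$.
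\end{lemma}

\begin{proof}
Work in $L^2(\T^E)$ with normalized Haar measure. Let $\Psi(\omega):=\sum_k\sqrt{\P(N=k)}\,e^{i\ip k\omega}$, so that $\omega$ has density $|\Psi|^2$. For $v\in\Z^\Lambda$, let $\mathcal H_v$ be the closed span of the characters $e^{i\ip k\omega}$ for which $N=k$ gives $q=v$. These spaces are orthogonal, and the projection $\Psi_v$ of $\Psi$ on $\mathcal H_v$ has norm $\sqrt{\P(q=v)}$.

A function $G$ lies in $\mathcal H_v$ exactly when $G(\omega^\theta)=e^{i\ip v\theta}G(\omega)$ for all $\theta$ vanishing outside $\Lambda$. By \eqref{covariant}, multiplication by $e^{iF}$ maps $\mathcal H_v$ isometrically into $\mathcal H_{v-\mathbf 1_z}$. Therefore
\[
|\E e^{iF}|=\Big|\sum_v\ip{e^{iF}\Psi_v}{\Psi_{v-\mathbf 1_z}}\Big|\le\sum_v\sqrt{\P(q=v)\,\P(q=v-\mathbf 1_z)}.\qedhere
\]
\end{proof}

The last step is the easy half of Uhlmann's description of fidelity \cite{Uhl}.

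The sum of the angles along a path from $z$ to the outside of $\Lambda$ satisfies \eqref{covariant}, but its variance is proportional to the length of the path. We would like to replace the path by the radial unit flow, whose energy is logarithmic. The difference between the two sums is a real linear combination of the circulations of $\omega$ around the faces of $\Z^2$. A circulation is gauge invariant only modulo $2\pi$, so we have to guess its real value. The angles are small, and the obvious guess is rarely wrong. However, for fixed $\sigma$ and large $R$ there are too many faces for a union bound.

Our second ingredient is to treat the wrong guesses one scale at a time. An isolated group of them is located by a logarithmic test function and neutralized, after which we pass to a coarser lattice. Apart from very unlikely fluctuations, an error survives only when two independent errors occur near each other. Its probability is thus almost squared at each step, and this pays for the union bound at the next scale.

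The resulting $F$ is a sum of small contributions from dyadic annuli. We estimate its characteristic function by the following lemma, in the spirit of Heinrich \cite{Hei}.

\begin{lemma}\label{product}
There are absolute constants $\tau_0,C>0$ with the following property. Let $X_1,\dots,X_K$ be centered, with $\|X_m\|_{L^4}\le\tau\le\tau_0$. Assume that $(X_i)_{i<m}$ is independent of $(X_i)_{i>m}$ for each $m$. Then $F:=\sum_mX_m$ satisfies
$$|\E e^{iF}|\ge\exp\big(-\tfrac12\E F^2-CK\tau^3\big).$$
\end{lemma}

\begin{proof}
Let $Z_m:=e^{iX_m}-1$ and $f_m:=\E\prod_{i\le m}(1+Z_i)$, with $f_m:=1$ for $m\le0$ and $X_0:=0$. Expand the product according to the run of factors $Z_i$ ending at $m$. This gives
$$f_m=f_{m-1}+\sum_{l=1}^m\E[Z_m\cdots Z_{m-l+1}]\,f_{m-l-1}.$$
Separating even and odd indices by the Cauchy--Schwarz inequality, we see that the $l$th expectation has modulus at most $\tau^l$. Also $|\E Z_m|\le\tau^2/2$. By induction, $|f_m/f_{m-1}-1|\le9\tau^2\le1/2$ if $\tau_0$ is small. Inserting this bound into the recursion, and using Taylor's formula for $l=1,2$, we obtain
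$$f_m/f_{m-1}=1-\tfrac12\E X_m^2-\E X_mX_{m-1}+O(\tau^3).$$
Take logarithms and sum over $m$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{details}

Fix a small $\delta>0$. In this section the constants $C,c>0$ may depend on $\delta$, and $\sigma$ is large in terms of $\delta$. The notation $o(1)$ refers to $\sigma\to\infty$ and is uniform in $R$ and in the scale.

\subsection{Cells and coins}

Let $A:=\lfloor\delta\sigma\rfloor$, and define the cells $D_u:=Au+[0,A)^2$ for $u\in\Z^2$. Set
$$p_k:=(1-\delta)\frac{\delta^2}{2\pi}e^{-\delta^2(\|k\|+2)^2/2},\qquad\CK:=\{k\in\Z^2:0<\|k\|\le\delta^{-2}\}.$$
Let $\CK_+$ contain one element of each pair $\pm k$ in $\CK$. If $x\in D_u$, the density of $x+Y_x$ on $D_{u+k}$ is at least $(1+\delta/2)p_k/A^2$.

To each site $u$ we attach the following bonds, each with a weight. For $k\in\CK_+$ there is a \emph{long} bond $(u,k)$ from $u-k$ to $u+k$, of weight $2p_k$. For $i=1,2$ there is a \emph{short} bond from $u$ to $u+e_i$, of weight $\delta p_{e_1}/2$. By the density bound, we can sample $x+Y_x$ for $x\in D_u$ as follows. The point selects at most one bond attached to $u$, each with probability equal to its weight. If it selects $f$, it tosses a fair coin to choose $D_{f^-}$ or $D_{f^+}$, and is uniform in the chosen cell. If it selects no bond, it is drawn from a residual law. Uniform components are used in a similar way in \cite{PS}.

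Define $\bar n_k:=2A^2p_k$ and $\kappa:=A^2\sum_{k\in\CK}p_kk_1^2$. By symmetry,
\begin{equation}\label{kappa}
\sum_{k\in\CK_+}\bar n_k\,kk^T=\kappa I.
\end{equation}
Comparing Riemann sums with Gaussian integrals gives
\begin{equation}\label{riemann}
\lim_{\delta\to0}\sum_{k\in\CK}p_k=1,\qquad\lim_{\delta\to0}\lim_{\sigma\to\infty}\frac\kappa{\sigma^2}=1.
\end{equation}

The Hellinger affinity is increasing and jointly concave in its two arguments, and it does not decrease under Markov kernels. Since $\Pi=\Pi_0\cup\{Y_0\}$, it follows that
\begin{equation}\label{mixture}
H_\sigma(R)\ge\sum_{k\in\CK}p_kH^{(k)}.
\end{equation}
Here $H^{(k)}$ is the affinity, in $B_R$, between $\Pi_0$ and $\Pi_0$ with an independent uniform point of $D_k$ added.

Put $\rho:=100\lceil\delta^{-2}\rceil$, $M:=100\rho$ and $z:=(M,0)$. Fix $k\in\CK$, and translate the labels of the cells so that the added point lies in the cell $z$. Write $Q(x,t):=\{y:|y-x|\le t\}$. With $\bar R:=R+2M$, the set $\Lambda:=Q(0,\bar R)\cap\Z^2$ contains $z$ and the labels of all cells meeting $B_R$.

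The \emph{environment} consists of the bonds selected by the points of $\Pi_0$, together with the positions of the points that select no bond. Let $n_f$ be the number of points that select $f$, and let $N_f$ be the number of these that choose $f^+$. Given the environment, the $N_f$ are independent $\mathrm{Bin}(n_f,1/2)$ variables. The number of hidden points in the cell $u\in\Lambda$ equals $q_u$ plus a known constant, and their positions are independent and uniform. The added point changes $q$ to $q+\mathbf 1_z$.

Given the environment, sample angles $\omega_f$ as in Lemma \ref{duality}. We apply that lemma conditionally and then average. It shows that $H^{(k)}\ge|\E e^{iF(\omega)}|$ for every function $F$ of finitely many angles that satisfies \eqref{covariant}. By \eqref{riemann} and \eqref{mixture}, Theorem \ref{main} therefore follows from the next lemma.

\begin{lemma}\label{key}
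There is a function $F$ of finitely many angles that satisfies \eqref{covariant} and
$$|\E e^{iF}|\ge(1-o(1))R^{-\frac{1+o(1)}{16\pi\kappa}}.$$
\end{lemma}

We prove it in Sections \ref{angles}--\ref{endproof}.

\subsection{The size of the angles}\label{angles}

We identify each $\omega_f$ with its representative in $(-\pi,\pi]$. Given the environment, the angles are independent and symmetric. Hence, unconditionally, they are uncorrelated and $\omega$ has the same law as $-\omega$. The families of angles attached to different sites are independent.

\begin{lemma}\label{moments}
For each integer $l\ge1$ and each bond $f$, we have $\E\omega_f^{2l}\le C_l\sigma^{-2l}$. For long bonds, $\E\omega_{(u,k)}^2\le(1+o(1))/\bar n_k$.
\end{lemma}

\begin{proof}
Condition on $n_f=n$, and let $\psi(j):=(2^{-n}\binom nj)^{1/2}$. By Parseval's identity, $\E|e^{i\omega_f}-1|^{2l}=\|\Delta^l\psi\|_2^2$, where $\Delta$ is the difference operator. Extend $\psi$ by the Gamma function and write $x:=(2j-n)/n$. For large $n$ and real $j$ with $|x|\le2/3$,
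$$(\log\psi)'(j)=-x+O(x^2+1/n),\qquad|(\log\psi)^{(m)}(j)|\le C_mn^{1-m}\le C_mn^{-m/2}\quad(m\ge2).$$
Thus for $|x|\le1/2$,
$$\Delta\psi(j)=\psi(j)\big(-x+O(x^2+1/n)\big),\qquad|\Delta^l\psi(j)|\le C_l\,\psi(j)(|x|+n^{-1/2})^l.$$
The other $j$ contribute an exponentially small amount. Under the law $\psi^2$, the variable $x$ has second moment $1/n$ and $2l$th moment $O_l(n^{-l})$. We also have $\frac2\pi|\omega|\le|e^{i\omega}-1|$ and $\omega^2\le|e^{i\omega}-1|^2+\omega^4$. So the conditional moments of order $2l$ and $2$ are at most $C_l(n+1)^{-l}$ and $1/n+O(n^{-3/2})$, respectively.

Finally, $n_f$ is binomial with $A^2$ or $A^2-1$ trials and a fixed success probability. Averaging with Chernoff's bound gives the lemma.
\end{proof}

\subsection{Building the first level}

An \emph{edge field} is an antisymmetric function on the directed nearest neighbour edges of $\Z^2$. In inner products and norms each edge is counted once. We identify edges and faces with their centers. For an edge field $\xi$, let $(d\xi)_x$ be its counterclockwise sum around the face $x$. For a finitely supported function $\phi$ on faces, define $\partial\phi$ by $\ip{\partial\phi}\xi=\ip\phi{d\xi}$. Thus $\partial\phi$ is the difference of the values of $\phi$ on the two sides of an edge.

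A path is identified with its unit flow. If two finitely supported flows have the same source and sink measures, their difference is $\partial\phi$ for a unique finitely supported $\phi$.

A function of $\omega$ is \emph{invariant} if it is unchanged by all gauge transforms. A real function $y$ is a \emph{link from $p$ to $p'$} if
$$y(\omega^\theta)\equiv y(\omega)+\theta_{p'}-\theta_p\pmod{2\pi}\quad\text{for all }\theta.$$
A field $Z$, indexed by sites, edges or faces, is \emph{local at scale $r$} if two conditions hold. First, $Z_x(-\omega)=-Z_x(\omega)$ almost surely. Second, $Z_x$ depends only on the angles attached to sites in $Q(rx,\rho r)$.

A bounded local field is centered, and it splits into $O(\rho^2)$ families of independent variables. For any deterministic finitely supported $a$, expanding fourth moments in each family gives
\begin{equation}\label{fourth}
\|\ip aZ\|_{L^4}\le C\|a\|_2\sup_x\|Z_x\|_{L^4}.
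\end{equation}
If $|Z_x|\le B$ and $\E Z_x^2\le v$, Bernstein's inequality in each family gives
\begin{equation}\label{bernstein}
\P(|\ip aZ|>t)\le C\exp\Big(-c\min\Big\{\frac{t^2}{v\|a\|_2^2},\frac t{B\|a\|_\infty}\Big\}\Big).
\end{equation}

\begin{definition}
An \emph{$(r,L)$-level} consists of a real edge field $\xi$, an integer face field $w$ and a real site field $\Theta$, all local at scale $r$, with the following properties.
\begin{enumerate}
\item[(L1)] For each edge $uv$, the function $\xi_{uv}+\Theta_u-\Theta_v$ is a link from $ru$ to $rv$.
\item[(L2)] The face field $\Gamma:=d\xi+2\pi w$ is invariant.
\item[(L3)] For each edge $e$ and face $x$, we have $|\xi_e|,|w_x|\le L^{1/4}$ and $\P(w_x\ne0)\le L^{-40}$.
\end{enumerate}
\end{definition}

The field $\Gamma$ is our invariant guess of the circulations, and $w$ records the errors in this guess. We call the values of $w$ \emph{charges}.

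Let $\omega^\circ$ be the edge field formed by the angles of the short bonds. For $k\in\CK_+$, fix a shortest lattice path $\gamma_k$ from $-k$ to $k$. Set $\alpha_k:=\bar n_kk/(2\kappa)\in\R^2$, which does not depend on $\sigma$. Let $\{t\}\in(-\pi,\pi]$ denote the representative of $t$ modulo $2\pi$. Define
\begin{equation}\label{levelzero}
\xi^0_{u,u+e_i}:=\omega^\circ_{u,u+e_i}+\sum_{k\in\CK_+}(\alpha_k)_i\big\{\omega_{(u,k)}-\ip{u+\gamma_k}{\omega^\circ}\big\},\qquad w^0:=\frac{\{d\omega^\circ\}-d\omega^\circ}{2\pi},
\end{equation}
and $\Theta^0:=0$. Let $\lambda^0$ be the linear function of $\omega$ obtained from $\xi^0$ by replacing $\{t\}$ with $t$.

The expressions in braces are invariant, so (L1) and (L2) hold with $r=1$. The fields are local and bounded by $C$. We have $\xi^0_e=\lambda^0_e$ and $w^0_x=0$ unless one of boundedly many angles exceeds $c$ in modulus. Let $L_0$ be the least odd integer with $L_0\ge\sigma$. By Lemma \ref{moments} and Markov's inequality, we have built a $(1,L_0)$-level, and
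\begin{equation}\label{zeroerror}
\|\xi^0_e-\lambda^0_e\|_{L^4}\le\sigma^{-8},\qquad\|\lambda^0_e\|_{L^4}\le C/\sigma.
\end{equation}

\subsection{From one level to the next}

Let $L$ be odd. For a site $u$, let $\mu_u$ be the uniform measure on the $L\times L$ block of sites centered at $Lu$. Let $\beta_u$ be the flow from $Lu$ to $\mu_u$ that averages the paths moving first horizontally and then vertically. For an edge $e=uv$, let $a_e$ be the average of the straight paths from $y$ to $y+L(v-u)$, where $y$ has law $\mu_u$. This is a flow from $\mu_u$ to $\mu_v$, and
$$\|a_e\|_\infty\le1/L,\qquad\|a_e\|_1=L,\qquad\|a_e\|_2\le1.$$
Put $(T_L\xi)_e:=\ip{a_e}\xi$. Concatenating straight paths shows that $T_{L'}T_L=T_{LL'}$.

\begin{lemma}\label{step}
Let $L\ge\sigma$ be odd, and let $L'$ be the least odd integer with $L'\ge L^{3/2}$. Let $(\xi,w,\Theta)$ be an $(r,L)$-level with $\E\xi_e^2\le1/\sigma$ for all $e$. Then there is an $(rL,L')$-level $(\xi',w',\Theta')$ such that
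\begin{equation}\label{stepconcl}
\|\xi'_e-(T_L\xi)_e\|_{L^4}\le L^{-8},\qquad\Theta'_u=\Theta_{Lu}+\ip{\beta_u}{\xi+2\pi\nu}.
\end{equation}
Here $\nu$ is an edge field, odd in $\omega$, with $\|\nu_e\|_{L^4}\le L^{-9}$. The variable $\nu_e$ depends only on the angles attached to sites in $Q(re,\rho rL)$.
\end{lemma}

\begin{proof}
{\it Locating the charges.} For faces $x,y$, let
$$\chi_y(x):=\min\Big\{1,\frac{2\log^+(L/|x-y|)}{\log L}\Big\}.$$
This function equals $1$ on $Q(y,\sqrt L)$ and vanishes outside $Q(y,L)$. It is $L^{-1/2}$-Lipschitz, and $\|\partial\chi_y\|_2^2\le C/\log L$. Consider the invariant statistics
$$t_y:=\frac{\ip{\chi_y}\Gamma}{2\pi}=\ip{\chi_y}w+\frac{\ip{\partial\chi_y}\xi}{2\pi}.$$
Order the faces lexicographically, and let $\lfloor t\rceil$ be the integer nearest to $t$, with ties broken towards zero. Set $\hat w_y:=\lfloor t_y\rceil$ if $y$ is the first maximizer of $|t|$ in $Q(y,3L)$, and $\hat w_y:=0$ otherwise. The field $\hat w$ is invariant.

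Call a square \emph{clean} if $|\ip{\partial\chi_y}\xi|\le1/2$ for every face $y$ in it, and any two faces in it with $w\ne0$ are within distance $2\rho$. By \eqref{bernstein},
\begin{equation}\label{tails}
\P(|\ip{\partial\chi_y}\xi|>1/2)\le L^{-80},\qquad\P(|(T_L\xi)_e|>\log L)\le L^{-80}.
\end{equation}
Charges at distance more than $2\rho$ are independent. So (L3) and a union bound over pairs of faces give
\begin{equation}\label{clean}
\P\big(Q(x_0,30L)\text{ is not clean}\big)\le CL^{-76}\quad\text{for every }x_0.
\end{equation}

Call a face $x$ \emph{marked} if $Q(x,10L)$ is clean and $x$ is the first face in this square with $w_x\ne0$. Distinct marked faces are more than $10L$ apart. Let $x$ be marked, and let $\bar w$ be the total charge in $Q(x,10L)$. The charges in this square have $\ell_1$ norm at most $CL^{1/4}$. Hence for $y\in Q(x,9L)$,
$$|t_y-\bar w\chi_y(x)|\le\frac1{4\pi}+CL^{-1/4}\le\frac1{10}.$$
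If $\bar w=0$, then $\hat w$ vanishes on $Q(x,9L)$. If $\bar w\ne0$, all maximizers of $|t|$ in $Q(x,9L)$ lie in $Q(x,L)$ and satisfy $\lfloor t_y\rceil=\bar w$. In that case $\hat w$ equals $\bar w$ at the first of them, and vanishes on the rest of $Q(x,9L)$.

In both cases the restriction of $w-\hat w$ to $Q(x,9L)$ is supported in $Q(x,L)$, has sum zero, and has $\ell_1$ norm at most $CL^{1/4}$. Carry each of its charges to $x$ along a fixed shortest path of faces. This writes the restriction as $d\nu^x$, where $\nu^x$ is an integer edge field supported in $Q(x,L)$ with
$$\|\nu^x\|_\infty\le CL^{1/4},\qquad\|\nu^x\|_1\le CL^{5/4}.$$
Let $\nu$ be the sum of $\nu^x$ over the marked faces. Since $\P(\nu_e\ne0)\le CL^{-38}$, we have $\|\nu_e\|_{L^4}\le L^{-9}$. Define
$$\tilde\xi:=\xi+2\pi\nu,\qquad\tilde w:=w-\hat w-d\nu,\qquad\tilde\Gamma:=d\tilde\xi+2\pi\tilde w=\Gamma-2\pi\hat w.$$
The field $\tilde\Gamma$ is invariant.

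We claim that if $Q(x_0,30L)$ is clean, then
\begin{equation}\label{repaired}
\tilde w=0\text{ on }Q(x_0,10L),\qquad\sum_{e\in Q(x_0,10L)}|\nu_e|\le CL^{5/4}.
\end{equation}
If $w$ vanishes on $Q(x_0,15L)$, then $\hat w$ and $\nu$ vanish on $Q(x_0,11L)$, and the claim holds. Otherwise, let $x$ be the first charged face of $Q(x_0,30L)$. It lies in $Q(x_0,16L)$ and is marked, and no other face of $Q(x_0,15L)$ is marked. On $Q(x,9L)$ we have $w-\hat w=d\nu^x$. On the rest of $Q(x_0,10L)$, each of $w$, $\hat w$ and $d\nu^x$ vanishes. This proves \eqref{repaired}.

\smallskip
{\it Passing to the coarse lattice.} For an edge $e=uv$, let $\gamma_e$ be the straight path from $Lu$ to $Lv$. Define $\phi_e$ by
$$\partial\phi_e=\beta_u+a_e-\beta_v-\gamma_e.$$
It is supported in $Q(Le,2L)$. Define $\Theta'$ by \eqref{stepconcl}. For edges $e$ and faces $X$, put
$$\xi''_e:=\ip{a_e}{\tilde\xi}+2\pi\ip{\phi_e}{\tilde w},\qquad w''_X:=\ip{\mathbf 1_{LX}}{\tilde w},$$
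where $\mathbf 1_{LX}$ is the indicator of the $L^2$ faces in the dilate of $X$. Then
$$\xi''_e+\Theta'_u-\Theta'_v=\big(\ip{\gamma_e}{\tilde\xi}+\Theta_{Lu}-\Theta_{Lv}\big)+\ip{\phi_e}{\tilde\Gamma}.$$
Modulo $2\pi$, the bracket is the sum of the links (L1) along $\gamma_e$. The last term is invariant. Thus the left side is a link from $rLu$ to $rLv$.

For a face $X$, let $\zeta_X:=\mathbf 1_{LX}+\sum_e\phi_e$, where the sum is over the four edges of $X$, directed counterclockwise. Then $\partial\zeta_X=\sum_ea_e$. Consequently
$$\Gamma''_X:=(d\xi'')_X+2\pi w''_X=\ip{\zeta_X}{\tilde\Gamma}$$
is invariant.

\smallskip
{\it Truncation.} To \emph{reduce} a real number $t$ means to replace it by $t-2\pi\lfloor t/2\pi\rceil$. Obtain $\xi'$ from $\xi''$ by reducing the entries of modulus greater than $L^{1/3}$. Obtain $\Gamma'$ from $\Gamma''$ by reducing those of modulus greater than $4L^{1/3}$. Set $w':=(\Gamma'-d\xi')/2\pi$. This is an integer field, (L1) and (L2) hold, and $|\xi'|,|w'|\le2L^{1/3}\le(L')^{1/4}$.

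Let $X$ be a face. Suppose that $Q(LX,30L)$ is clean and that $|T_L\xi|\le\log L$ on the four edges of $X$. By \eqref{repaired}, $w''_X=0$, and on these edges $|\xi''|\le\log L+CL^{1/4}\le L^{1/3}$. Nothing is reduced at $X$, so $w'_X=0$. By \eqref{tails} and \eqref{clean},
$$\P(w'_X\ne0)\le CL^{-76}\le(L')^{-40},$$
which completes (L3).

Similarly, $\xi'_e=(T_L\xi)_e$ if $Q(Le,30L)$ is clean and contains no charge, and $|(T_L\xi)_e|\le\log L$. This fails with probability at most $CL^{-38}$. We always have $|\xi'_e-(T_L\xi)_e|\le2L^{5/4}$, so the bound in \eqref{stepconcl} follows.

Finally, changing the signs of the old fields does not affect which faces are marked, and it changes the signs of all new fields. Each new variable, and each $\nu_e$, uses only old variables within distance $20L$ on the old lattice. Since $20L+\rho\le\rho L$, the locality claims hold.
\end{proof}

\subsection{Comparing with the linear field}

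Define $L_{j+1}:=L_j'$, $r_0:=1$, $r_{j+1}:=r_jL_j$ and $\lambda^j:=T_{r_j}\lambda^0$. The field $\lambda^j$ is local at scale $r_j$. We claim that Lemma \ref{step} can be iterated indefinitely. It then gives $(r_j,L_j)$-levels $(\xi^j,w^j,\Theta^j)$, with associated fields $\Gamma^j$ and $\nu^j$, such that
\begin{equation}\label{alllevels}
\|\xi^j_e-\lambda^j_e\|_{L^4}\le C\sigma^{-8},\qquad\|\lambda^j_e\|_{L^4}\le C/\sigma.
\end{equation}
Indeed, suppose that the levels up to $j$ have been built. Then
$$\xi^j-\lambda^j=T_{r_j}(\xi^0-\lambda^0)+\sum_{i=1}^jT_{r_j/r_i}\big(\xi^i-T_{L_{i-1}}\xi^{i-1}\big).$$
Each field in parentheses is local at its own scale, and the rows of each $T_L$ have $\ell_2$ norm at most $1$. As $\sum_iL_i^{-8}\le2\sigma^{-8}$, the bounds \eqref{fourth}, \eqref{zeroerror} and \eqref{stepconcl} give \eqref{alllevels}, with $C$ independent of $j$. In particular $\E(\xi^j_e)^2\le1/\sigma$, and the induction continues.

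The next lemma is the source of the constant in Theorem \ref{main}. For an edge field $a$, let $\|Da\|:=\sum_{i=1}^2\|a(\cdot+e_i)-a\|_2$.

\begin{lemma}\label{variance}
For every $j\ge0$ and every finitely supported edge field $a$,
$$\|\ip a{\lambda^j}\|_{L^2}\le\frac{1+o(1)}{2\sqrt\kappa}\|a\|_2+\frac C\sigma\|Da\|.$$
\end{lemma}

\begin{proof}
First let $j=0$, and write $a(u):=(a_{u,u+e_1},a_{u,u+e_2})$. The coefficient of $\omega_{(u,k)}$ in $\ip a{\lambda^0}$ is $\alpha_k\cdot a(u)$. The angles are uncorrelated. By Lemma \ref{moments} and \eqref{kappa}, the long bonds contribute a variance of at most
$$(1+o(1))\sum_u\sum_{k\in\CK_+}\frac{(\alpha_k\cdot a(u))^2}{\bar n_k}=\frac{1+o(1)}{4\kappa}\|a\|_2^2.$$
The coefficients of the short bonds form the edge field
$$a-\sum_{u,k}(\alpha_k\cdot a(u))\,(u+\gamma_k).$$
This is the image of $a$ under a translation invariant operator of finite range, which depends only on $\delta$. By \eqref{kappa}, $\sum_k(\alpha_k\cdot v)\,2k=v$ for all $v\in\R^2$. So the operator annihilates constant fields, and the image of $a$ has norm at most $C\|Da\|$. This proves the case $j=0$.

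For $j\ge1$, put $r:=r_j\ge\sigma$ and write $\ip a{\lambda^j}=\ip{T_r^*a}{\lambda^0}$. With edges directed positively, the matrix $T_r$ has nonnegative entries, row sums $r$ and column sums $1/r$. Schur's test gives $\|T_r^*a\|_2\le\|a\|_2$. Each row $a_e$ satisfies $\|Da_e\|\le Cr^{-1/2}$, and the rows have bounded overlap. Hence $\|DT_r^*a\|\le Cr^{-1/2}\|a\|_2=o(1)\|a\|_2$. Now apply the case $j=0$.
\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{endproof}

Let $J\ge0$ be least with $r_{J+1}\ge\bar R$. Put $b_j:=L_j$ for $j<J$, and let $b_J$ be the least odd integer with $b_J\ge\max\{\bar R/r_J,L_0\}$. Then $\sigma\le b_j\le L_j$ for all $j\le J$. Also $r_Jb_J\ge\bar R$, and
\begin{equation}\label{logsum}
\ell:=\sum_{j=0}^J\log b_j\le\log(3L_0\bar R)\le\log R+2\log\sigma.
\end{equation}

For each $j\le J$, we choose a unit flow $g_j$ from $z$ to the uniform measure on the $b_j\times b_j$ block centered at $b_jz$. We require the following properties.
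\begin{enumerate}
\item[(a)] The flow is symmetric under reflection in the horizontal axis.
\item[(b)] It vanishes unless $M/2<|e|<2Mb_j$, and $|g_j(e)|\le C/|e|$.
\item[(c)] For $2M\le|e|\le b_j/2$, the value $g_j(e)$ is the flux of $\frac{x-z}{2\pi\|x-z\|^2}$ through the edge dual to $e$.
\end{enumerate}
To construct it, start from the flux in (c), which is a unit flow from $z$ to infinity. Divert it around $Q(0,M/2)$, changing it only inside $Q(0,M)$. Stop it when it leaves $Q(0,b_j)$, where it deposits mass $O(1/b_j)$ at each site. Spread this mass outwards over a distance $b_j$, and carry it to the target through a bounded chain of overlapping squares of side comparable to $b_j$. Within each square, horizontal and then vertical transport gives a flow of size $O(1/b_j)$ on each edge. Finally, average with the mirror image.

Properties (b) and (c) imply
\begin{equation}\label{energy}
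\|g_j\|_2^2\le\frac{\log b_j}{2\pi}+C,\qquad\|Dg_j\|\le C.
\end{equation}

Let $\gamma^j$ be the straight path from $z$ to $b_jz$. Let $\beta^j$ be the flow $\beta_z$ for blocks of side $b_j$. Define $\phi_j$ by $\partial\phi_j=g_j-\beta^j-\gamma^j$. The three flows are symmetric, so $\phi_j$ is odd under the reflection. It is constant on $Q(0,M/2)$, and therefore vanishes there. It also vanishes outside $Q(0,2Mb_j+1)$, and $\|\phi_j\|_1\le Cb_j^3$.

For the last level, we redefine $\nu^J:=0$ and $\Theta^{J+1}_z:=\Theta^J_{b_Jz}+\ip{\beta^J}{\xi^J}$. Now set
$$F:=\sum_{j=0}^JF_j,\qquad F_j:=\ip{g_j}{\xi^j}+2\pi\ip{\phi_j}{w^j}+2\pi\ip{\beta^j}{\nu^j}.$$

\smallskip
{\it Covariance.} By the definition of $\phi_j$ and by \eqref{stepconcl},
$$F_j+\Theta^j_z-\Theta^{j+1}_z=\big(\ip{\gamma^j}{\xi^j}+\Theta^j_z-\Theta^j_{b_jz}\big)+\ip{\phi_j}{\Gamma^j}.$$
By (L1) and (L2), this is a link from $r_jz$ to $r_jb_jz$. Since $\Theta^0=0$, summing over $j$ shows that $F-\Theta^{J+1}_z$ is a link from $z$ to $r_Jb_Jz$. The latter site lies outside $\Lambda$. Moreover, $\Theta^{J+1}_z$ involves only bonds with ends in $Q(r_Jb_Jz,3\rho r_Jb_J)$, and this square misses $\Lambda$. Thus $F$ satisfies \eqref{covariant}.

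\smallskip
{\it Splitting into annuli.} Each term of $F_j$ is a multiple of a variable at a position $x$ with $|x|>M/2$. For the terms involving $\nu^j$, we even have $|x|\ge(M-1)L_j$. In all cases, the term depends only on the angles attached to sites in $Q(r_jx,r_j|x|/10)$.

Let $X_m$ be the sum of all terms with $2^m\le r_j|x|<2^{m+1}$. These variables are centered and have the independence property in Lemma \ref{product}. There are $K\le C\ell$ of them, and each involves at most two levels.

Let $\bar F:=\sum_j\ip{g_j}{\lambda^j}$, and split it into pieces $\bar X_m$ in the same way. By (b), the restriction of $g_j$ to a dyadic annulus has $\ell_2$ norm at most $C$. By the triangle inequality, the terms involving $w^j$ and $\nu^j$ have total $L^4$ norm at most
$$CL_j^3\cdot L_j^{1/4-10}+CL_j\cdot L_j^{-9}\le L_j^{-6}.$$
Together with \eqref{fourth} and \eqref{alllevels}, this gives
\begin{equation}\label{pieces}
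\|\bar X_m\|_{L^4}\le C/\sigma,\qquad\|X_m-\bar X_m\|_{L^4}\le C\sigma^{-6}.
\end{equation}

\smallskip
{\it The variance.} Only neighbouring annuli are correlated, so \eqref{pieces} gives $\E F^2\le\E\bar F^2+CK\sigma^{-7}$. The variables $\ip{g_j}{\lambda^j}$ and $\ip{g_{j'}}{\lambda^{j'}}$ are independent if $|j-j'|\ge2$. If $|j-j'|=1$, they interact in a bounded number of annuli, and their covariance is $O(\sigma^{-2})$. Note that $\log b_j\ge\log\sigma$, and hence $J+1\le\ell/\log\sigma$. Lemma \ref{variance} and \eqref{energy} now yield
$$\E F^2\le\sum_{j=0}^J(1+o(1))\frac{\log b_j}{8\pi\kappa}+\frac{C(J+1)}{\sigma^2}+\frac{CK}{\sigma^7}=(1+o(1))\frac\ell{8\pi\kappa}.$$
Apply Lemma \ref{product} with $\tau=C/\sigma$. Using \eqref{logsum}, we get
$$|\E e^{iF}|\ge\exp\Big(-(1+o(1))\frac\ell{16\pi\kappa}\Big)\ge(1-o(1))R^{-\frac{1+o(1)}{16\pi\kappa}}.$$
This proves Lemma \ref{key}, and with it Theorem \ref{main}. \qed

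\subsection{Concluding remarks}

Our charges play the role of vortices in the plane rotator model. Fr\"ohlich and Spencer \cite{FS} proved the Kosterlitz--Thouless transition for that model by a multiscale expansion in neutral groups of charges. The logarithmic tilt in Section \ref{linear} is the analogue of the bound of McBryan and Spencer \cite{MS}.

Constructing a function with property \eqref{covariant} is a synchronization problem. Multiscale estimators for synchronization on grids appear in \cite{AMMSS}. The principle of correcting isolated errors at each scale is familiar from the work of G\'acs \cite{Gacs}, and the operator $T_L$ is the block average of gauge fields used by Ba\l aban \cite{Bal}.

We have not studied the neighbourhood of $\sigma_*$. In particular, we do not prove that the decay is exponential for all $\sigma<\sigma_*$, or that the limit defining $\eta(\sigma)$ exists for fixed $\sigma$.

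\section{The critical window and Theorem \ref{window}}\label{secwindow}

The cases $t=0$ and $t=\infty$ follow from Theorem \ref{main}, since the affinity then tends to $1$ and to $0$, respectively. Let $0<t<\infty$. We use the notation of Section \ref{linear}, so that $s\log R\to t/2$. Subtract the constant $\E S(\Pi_0)$ from $S$; this does not change the product in \eqref{upper}.

If $d_x\le R/2$, then $h(x+Y)-h(x)=-sW_x$ unless $\|Y\|\ge d_x$. For these $x$, the estimate \eqref{taylor} shows that $h(x+Y)$ has variance
$$\frac{s^2\sigma^2}{d_x^2}+O\Big(\frac{s^2\sigma^3}{d_x^3}\Big).$$
By \eqref{cosh}, the remaining $x$ contribute $o(1)$ in total. Thus the variance of $S(\Pi_0)$ tends to $t/4$. The sum of the third absolute central moments is at most $C\sum_xs^3\sigma^3/d_x^3=o(1)$. Also, $h(Y_0)\to t/2$ in probability. By Lyapunov's central limit theorem,
\begin{equation}\label{clt}
S\Rightarrow N(0,t/4)\text{ under }P_0,\qquad S\Rightarrow N(t/2,t/4)\text{ under }P.
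\end{equation}

Let $Z:=\int e^{-S}dP$ and $Z_0:=\int e^SdP_0$. By \eqref{clt} and Fatou's lemma, $\liminf Z\ge e^{-3t/8}$ and $\liminf Z_0\ge e^{t/8}$. By \eqref{upper}, $\limsup ZZ_0\le e^{-t/4}$. Hence $Z\to e^{-3t/8}$ and $Z_0\to e^{t/8}$.

The probability measures $e^{-S}P/Z$ and $e^SP_0/Z_0$ have affinity $H_\sigma(R)/\sqrt{ZZ_0}$. By Theorem \ref{main}, $H_\sigma(R)\to e^{-t/8}$, so this affinity tends to $1$. The total variation distance between the two measures therefore tends to $0$.

It follows that, for each fixed $K$, the restrictions of $P$ and $e^{2S-t/2}P_0$ to $\{|S|\le K\}$ differ by $o(1)$ in total variation. Since $S$ is tight under $P_0$,
$$\Err_\sigma(R)=\int\min\{1,e^{2S-t/2}\}\,dP_0+o(1).$$
Under $P_0$, the exponent converges in law to $N(-t/2,t)$. The integral therefore tends to $2\Phi(-\sqrt t/2)$. \qed

By \eqref{clt}, the test that compares $S$ with $t/4$ attains this limit.

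\section{Proofs of Theorem \ref{transition} and Corollary \ref{rigid}}\label{secsmall}

\subsection{Small perturbations}

We give a finite volume version of the path argument of Peres and Sly \cite{PS}. Call the field $(Y_x)$ \emph{good} if the following holds for every nearest neighbour walk from the origin with $n\ge R/2$ steps: the sum of $\|Y_v\|_1$ over the distinct vertices $v$ of the walk is less than $n/2$.

Let $\sigma$ be so small that $\E e^{20\|Y_0\|_1}\le2$. By Markov's inequality, the field fails to be good with probability at most
$$\sum_{n\ge R/2}4^n2^{n+1}e^{-10n}\le3e^{-2R}.$$

Suppose that $Y$ and $Y'$ are good fields, that the points of each are distinct and locally finite, and that $\Pi(Y)\cap B_R=\Pi_0(Y')\cap B_R$. Put $v_0:=0$. As long as $v_i+Y_{v_i}\in B_R$, let $v_{i+1}\ne0$ be the site with
$$v_{i+1}+Y'_{v_{i+1}}=v_i+Y_{v_i}.$$
The map $v_i\mapsto v_{i+1}$ is injective and omits $0$, so the $v_i$ are distinct. The sequence therefore stops at some $v_m$ with $v_m+Y_{v_m}\notin B_R$.

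Join the $v_i$ by shortest paths. The resulting walk has length
$$n\le\sum_i\|Y_{v_i}\|_1+\sum_i\|Y'_{v_i}\|_1.$$
If $n\ge R/2$, goodness makes the right side less than $n$, a contradiction. If $n<R/2$, extend the walk to length $\lceil R/2\rceil\le R$. Goodness then gives $\|Y_{v_m}\|<R/2$. Since $\|v_m\|<R/2$, we get $v_m+Y_{v_m}\in B_R$, again a contradiction.

Thus, under any coupling, the two observations agree with probability at most $6e^{-2R}$. This means $\Err_\sigma(R)\le6e^{-2R}$, and \eqref{lecam} gives $H_\sigma(R)\le4e^{-R}$.

\subsection{Proof of Theorem \ref{transition}}

We show that $\eta$ is nonincreasing. Let $\sigma<\sigma'$. The processes with parameter $\sigma'$ arise from those with parameter $\sigma$ by giving each point a further independent Gaussian displacement.

Apply this operation only to the points in $B_{2R}$, and observe the result in $B_R$. This is a Markov kernel, so the two resulting laws have affinity at least $H_\sigma(2R)$. The intensity of $\Pi$ is bounded, so the probability that a point from outside $B_{2R}$ would have moved into $B_R$ is at most $Ce^{-cR^2}$. Here the constants depend on $\sigma$ and $\sigma'$. Changing one law by $u$ in $L^1$ norm changes the affinity by at most $\sqrt u$. After adjusting the constants,
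$$H_{\sigma'}(R)\ge H_\sigma(2R)-Ce^{-cR^2}.$$
Hence $\eta(\sigma')\le\eta(\sigma)$.

Set $\sigma_*:=\inf\{\sigma:\eta(\sigma)<\infty\}$. The previous subsection shows that $\sigma_*>0$. Theorem \ref{main} shows that $\sigma_*<\infty$ and that $16\pi\sigma^2\eta(\sigma)\to1$. \qed

\subsection{Proof of Corollary \ref{rigid}}

Couple $\Pi_0$ with a copy $\Pi'$ of $\Pi$ so that they agree in $B_R$ with probability $\Err_\sigma(R)$. Take $Y_0$ independent of both, and let $\Pi=\Pi_0\cup\{Y_0\}$. Suppose that the coupling succeeds and $Y_0\in B_1$. Then $\Pi$ and $\Pi'$ agree in $B_R\setminus B_1$, but have different numbers of points in $B_1$. Any estimator is wrong for one of them. By \eqref{lecam}, its probability of error is at least
$$\tfrac12\P(Y_0\in B_1)\,\Err_\sigma(R)\ge\tfrac14\P(Y_0\in B_1)\,H_\sigma(R)^2.$$
The corollary now follows from Theorem \ref{main}. \qed

\begin{thebibliography}{99}

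\bibitem{AMMSS}
E.~Abbe, L.~Massouli\'e, A.~Montanari, A.~Sly, and N.~Srivastava.
\newblock Group synchronization on grids.
\newblock {\em Mathematical Statistics and Learning}, 1, 2018.

\bibitem{Bal}
T.~Ba\l aban.
\newblock Propagators and renormalization transformations for lattice gauge theories. I.
\newblock {\em Communications in Mathematical Physics}, 95, 1984.

\bibitem{BAG}
F.~Barratt, U.~Agrawal, S.~Gopalakrishnan, D.~A. Huse, R.~Vasseur, and A.~C. Potter.
\newblock Field theory of charge sharpening in symmetric monitored quantum circuits.
\newblock {\em Physical Review Letters}, 129, 2022.

\bibitem{BPP}
I.~Benjamini, R.~Pemantle, and Y.~Peres.
\newblock Unpredictable paths and percolation.
\newblock {\em The Annals of Probability}, 26, 1998.

\bibitem{Betz}
V.~Betz.
\newblock Random permutations of a regular lattice.
\newblock {\em Journal of Statistical Physics}, 155, 2014.

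\bibitem{FS}
J.~Fr\"ohlich and T.~Spencer.
\newblock The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas.
\newblock {\em Communications in Mathematical Physics}, 81, 1981.

\bibitem{Gacs}
P.~G\'acs.
\newblock Reliable computation with cellular automata.
\newblock {\em Journal of Computer and System Sciences}, 32, 1986.

\bibitem{GS}
C.~Garban and A.~Sep\'ulveda.
\newblock Statistical reconstruction of the GFF and KT transition.
\newblock {\em Journal of the European Mathematical Society}, 26, 2024.

\bibitem{GP}
S.~Ghosh and Y.~Peres.
\newblock Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues.
\newblock {\em Duke Mathematical Journal}, 166, 2017.

\bibitem{Hei}
L.~Heinrich.
\newblock A method for the derivation of limit theorems for sums of $m$-dependent random variables.
\newblock {\em Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 60, 1982.

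\bibitem{HS}
A.~E. Holroyd and T.~Soo.
\newblock Insertion and deletion tolerance of point processes.
\newblock {\em Electronic Journal of Probability}, 18, 2013.

\bibitem{LR}
R.~Lachi\`eze-Rey.
\newblock Rigidity of random stationary measures and applications to point processes.
\newblock arXiv:2409.18519, 2024.

\bibitem{MS}
O.~A. McBryan and T.~Spencer.
\newblock On the decay of correlations in $SO(n)$-symmetric ferromagnets.
\newblock {\em Communications in Mathematical Physics}, 53, 1977.

\bibitem{PS}
Y.~Peres and A.~Sly.
\newblock Rigidity and tolerance for perturbed lattices.
\newblock arXiv:1409.4490, 2014.

\bibitem{Uhl}
A.~Uhlmann.
\newblock The ``transition probability'' in the state space of a $*$-algebra.
\newblock {\em Reports on Mathematical Physics}, 9, 1976.

\end{thebibliography}

\end{document}
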